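# A pigeonhole proof that the category of presentable (∞,2)-categories is not complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki disproved a conjecture of Stefanich by showing that the category $2\mathsf{Pr}$ of presentable $(\infty,2)$-categories does not have all small limits. We give a short proof, whose only non-formal step is the pigeonhole principle applied to an ordinal with its successor map. Two supplements give a shorter proof for Aoki's original counterexample and disprove the conjecture for every $n\ge 2$.

## 1. Introduction

Throughout, "category" means $(\infty,1)$-category.

**Previous results.** Stefanich defined the category $n\mathsf{Pr}$ of presentable $(\infty,n)$-categories and conjectured that it has all small limits [St, Conjecture 5.5.1]. He proved that limits exist for diagrams whose arrows have left adjoints. The case $n=1$ of the conjecture is [HTT, 5.5.3.13], and its classical version is due to Bird [Bi].

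Aoki [Ao] proved that the conjecture is false for $n=2$. His is the only proof I know of. It first redescribes $2\mathsf{Pr}$ through $\kappa$-compactly generated 2-categories. It then attaches an ordinal complexity to each dominant functor and estimates how this changes with $\kappa$. The contradiction comes from nilpotence and splitting results for transfinite towers of spectra, followed by an interleaving argument along two sequences of cardinals.

**What is new.** A *kernel* of a morphism $M\to N$ in $n\mathsf{Pr}$ is a pullback $M\times_N0$. Let $B\mathbb N$ be the category freely generated by one object with one endomorphism.

**Theorem 1.** *The morphism $\operatorname{colim}\colon \operatorname{Fun}(B\mathbb N,\mathsf{Pr})\to\mathsf{Pr}$ has no kernel in $2\mathsf{Pr}$. In particular, Stefanich's conjecture is false for $n=2$.*

The example and its proof are new. The complete proof is in Sections 2 and 3. It works directly with Stefanich's definition and uses none of the machinery listed above.

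The remaining two sections are not needed for Theorem 1. Section 4 gives a new proof of Aoki's precise statement [Ao, Theorem 4.14], which concerns stable presentable categories.

**Theorem 2** (Aoki). *The morphism $\operatorname{cofib}\colon\operatorname{Fun}([1],\mathsf{Pr}_{\rm st})\to\mathsf{Pr}_{\rm st}$ has no kernel in $2\mathsf{Pr}$.*

Section 5 settles the cases $n\ge3$ of the conjecture, which to my knowledge were open.

**Theorem 3.** *Let $n\ge2$ and $V=(n-1)\mathsf{Pr}$. Then $\operatorname{colim}\colon\operatorname{Fun}(B\mathbb N,V)\to V$ has no kernel in $n\mathsf{Pr}$.*

No result of [Ao] is used, but the idea of obstructing a kernel by arbitrarily long ordinals comes from there, as does the functor $X$ in Section 4. Condition $(*)$ in Section 3 is modelled on the fixed-point formulation of well-foundedness, which goes back to Osius and Taylor (see [AMMS, §2]). The other theorems of [Ao], such as the adjoint functor theorem for presentable 2-categories, are not treated here.

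## 2. Kernels must have a small set of generators

We recall Stefanich's definition. Let $\Omega$ be the ordered set of small ordinals. It is a regular cardinal in the next universe, whose members we call large. Let $\mathsf{Coc}$ be the category of large categories with small colimits and functors preserving them, with Lurie's tensor product [HA, §4.8.1]. All modules are taken in $\mathsf{Coc}$, and $0$ denotes the trivial category.

Let $0\mathsf{Pr}=\mathcal S$ be the category of spaces, and let $1\mathsf{Pr}=\mathsf{Pr}\subset\mathsf{Coc}$ consist of the presentable categories. For $n\ge2$, the category $n\mathsf{Pr}$ is the full subcategory of $\Omega$-compact $(n-1)\mathsf{Pr}$-modules. For each $n\ge1$ it is large, contains the unit, and is closed in the category of modules under small colimits and tensor products [St, §5].

We use four standard facts.

* **(F1)** Colimits of modules are computed in $\mathsf{Coc}$ [HA, 4.2.3.5]. The $\Omega$-filtered ones are computed on underlying categories [HTT, 5.5.7.11].
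* **(F2)** For small $I$, the presheaf category $\mathcal P(I)$ is the free cocompletion of $I$ [HTT, 5.1.5.6]. It is dualizable with dual $\operatorname{Fun}(I,\mathcal S)$, so $\operatorname{Fun}(I,M)\simeq M\otimes\operatorname{Fun}(I,\mathcal S)$ for all $M\in\mathsf{Coc}$.
* **(F3)** A colimit in $\mathsf{Pr}$ is the limit of the diagram of right adjoints [HTT, 5.5.3.4 and 5.5.3.18].
* **(F4)** A colimit in $\mathsf{Coc}$ is generated under colimits by the images of its terms. A tensor product, relative or not, is generated under colimits by the objects $a\otimes c$. In both cases the universal property gives a section of the inclusion of the subcategory so generated.

Fix $n\ge2$ and put $V=(n-1)\mathsf{Pr}$. A *submodule* of a $V$-module $M$ is a full subcategory closed under small colimits and the action of $V$. Write $\langle S\rangle$ for the smallest submodule containing a set of objects $S$. Call $M$ *small-generated* if $M=\langle S\rangle$ for some small $S$.

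For small $I$, the module $V\otimes\mathcal P(I)$ corepresents the functor $M\mapsto\operatorname{Fun}(I,M)^{\simeq}$. By (F1) it is $\Omega$-compact, so it belongs to $n\mathsf{Pr}$. Tensoring $\operatorname{colim}\colon\operatorname{Fun}(I,\mathcal S)\to\mathcal S$ with $V$ and using (F2), we see that $\operatorname{colim}\colon\operatorname{Fun}(I,V)\to V$ is a morphism in $n\mathsf{Pr}$.

**Lemma 4.**

(a) *Every $M\in n\mathsf{Pr}$ is small-generated.*

(b) *If $\Phi\colon M\to N$ has a kernel in $n\mathsf{Pr}$, then the submodule $\Phi^{-1}(0)\subset M$ of objects sent to an initial object is small-generated.*

*Proof.* (a) The module $M$ is the $\Omega$-filtered union of its submodules $\langle S\rangle$ with $S$ small. By (F1) this union is a colimit of modules. By compactness, $\mathrm{id}_M$ factors through some $\langle S\rangle$.

(b) Let $P$ be the kernel. Mapping $V\otimes\mathcal P(I)$ into the pullback square gives
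$$\operatorname{Fun}(I,P)^\simeq\simeq\operatorname{Fun}(I,\Phi^{-1}(0))^\simeq .$$
Taking $I=[0]$ and $I=[1]$ shows that the module map $P\to M$ is an equivalence onto $\Phi^{-1}(0)$. Now apply (a) to $P$. ∎

## 3. Proof of Theorem 1

An object of $\operatorname{Fun}(B\mathbb N,\mathsf{Pr})$ is a *pair* $(C,f)$, consisting of a presentable category and a colimit-preserving endofunctor. A morphism $(C,f)\to(C',f')$ is a colimit-preserving functor $h$ with an equivalence $hf\simeq f'h$. Let $\mathcal K$ be the submodule of pairs whose colimit is $0$. By Lemma 4, it suffices to show that $\mathcal K$ is not small-generated.

Let $g$ be the right adjoint of $f$. By (F3), the colimit of $(C,f)$ is the category of objects $x\in C$ equipped with an equivalence $x\simeq gx$. Since $g$ preserves terminal objects, those with $x$ terminal form a contractible full subcategory. Hence
$$(C,f)\in\mathcal K\iff\text{every }x\in C\text{ with }x\simeq gx\text{ is terminal.}\tag{$*$}$$

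For a small infinite cardinal $\lambda$, let $L$ be the ordered set of ordinals $\le\lambda+1$. It is a small complete lattice, hence a presentable category. The successor map
$$s\colon L\to L,\qquad s(\beta)=\min(\beta+1,\lambda+1),$$
preserves infima, so it has a left adjoint $p$. The only fixed point of $s$ is the top element. Thus $(L,p)\in\mathcal K$ by $(*)$.

Call a pair $(C,f)$ *$\lambda$-bounded* if every morphism $(C,f)\to(L,p)$ takes values $\le\lambda$. The identity morphism shows that $(L,p)$ is not $\lambda$-bounded.

**Lemma 5.** *Suppose that $(C,f)\in\mathcal K$ and that $C$ is generated under colimits by a set $G$ with $|G|<\lambda$. Then $(C,f)$ is $\lambda$-bounded.*

*Proof.* Let $h\colon(C,f)\to(L,p)$ be a morphism, and let $u$ be the right adjoint of $h$. Passing to right adjoints in $hf\simeq ph$ gives $gu\simeq us$.

Since $|G|<\lambda$, there is $\beta<\lambda$ with $\beta+1\notin h(G)$. For $c\in G$ we then have $h(c)\le\beta$ if and only if $h(c)\le\beta+1$. By adjunction,
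$$\operatorname{Map}(c,u(\beta))\to\operatorname{Map}(c,u(\beta+1))$$
is an equivalence for every $c\in G$. Since $G$ generates $C$, it follows that
$$u(\beta)\simeq u(\beta+1)\simeq g(u(\beta)).$$
By $(*)$, the object $u(\beta)$ is terminal. By adjunction again, $h(c)\le\beta$ for every $c\in C$. ∎

The $\lambda$-bounded pairs form a submodule of $\operatorname{Fun}(B\mathbb N,\mathsf{Pr})$. Indeed, for a morphism $h$ to $(L,p)$, the objects $c$ with $h(c)\le\lambda$ are closed under colimits. So a pair is $\lambda$-bounded whenever it is generated under colimits by the images of morphisms from $\lambda$-bounded pairs. By (F4), this applies to a colimit of $\lambda$-bounded pairs. It also applies to $(A\otimes C,\mathrm{id}\otimes f)$ when $A\in\mathsf{Pr}$ and $(C,f)$ is $\lambda$-bounded, using the morphisms $c\mapsto a\otimes c$ for $a\in A$.

Now let $S$ be any small set of objects of $\mathcal K$. By Lemma 5, we can choose $\lambda$ so that every member of $S$ is $\lambda$-bounded. Then every object of $\langle S\rangle$ is $\lambda$-bounded, whereas $(L,p)\in\mathcal K$ is not. Hence $\langle S\rangle\ne\mathcal K$, and Theorem 1 is proved. ∎

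## 4. Aoki's kernel

We prove Theorem 2. The submodule $\mathsf{Pr}_{\rm st}\subset\mathsf{Pr}$ is a retract via $\mathsf{Sp}\otimes-$. So the source and target of the module map $\operatorname{cofib}$ lie in $2\mathsf{Pr}$. By Lemma 4, we must show that $\mathsf{Dom}=\operatorname{cofib}^{-1}(0)$ is not small-generated.

By (F3), the cofiber of $F\colon C\to D$ consists of the objects killed by the right adjoint of $F$. The closure of $F(C)$ under colimits is a stable coreflective subcategory of $D$, and these objects form its right orthogonal. Thus $F\in\mathsf{Dom}$ exactly when $F(C)$ generates $D$ under colimits.

A *copower* of an object $d$ is a coproduct $\bigoplus_Jd$ over any small set $J$.

**Lemma 6.** *Let $F\colon C\to D$ lie in $\mathsf{Dom}$, and let $D_\lambda$ be the closure of $F(C)$ under $\lambda$-small colimits. Then $D_\lambda=D$ for all sufficiently large small regular $\lambda$.*

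*Proof.* The functor $d\mapsto\bigoplus_Jd$ preserves colimits and maps $F(C)$ into itself. Hence each $D_\lambda$ is closed under all copowers.

Since $D$ is presentable, there is a small set $G$ of objects such that every object of $D$ is a colimit of objects of $G$ indexed by a poset. The union of the $D_\lambda$ is closed under small colimits, so it is $D$. Thus for all sufficiently large uncountable $\lambda$ we have $G\subset D_\lambda$ and $|G|<\lambda$.

Grouping equal summands writes any coproduct of objects of $G$ as a $\lambda$-small coproduct of copowers. Such a coproduct therefore lies in $D_\lambda$. By the Bousfield–Kan formula, every object of $D$ is a geometric realization of such coproducts, so it too lies in $D_\lambda$. ∎

**The test morphism.** Fix a small uncountable regular cardinal $\lambda$, and let $T=\operatorname{Fun}(\lambda^{\rm op},\mathsf{Sp})$. Let $T'\subset T$ consist of the towers $M$ with $\lim M=0$. This is the cofiber in $\mathsf{Pr}_{\rm st}$ of the constant-tower functor $\mathsf{Sp}\to T$. The quotient functor $q\colon T\to T'$ is left adjoint to the inclusion. It kills the constant towers, so it is not an equivalence.

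Write $\operatorname{map}$ for mapping spectra. Let $N\subset T$ consist of the towers that are zero as pro-objects, meaning that
$$\operatorname*{colim}_{\beta<\lambda}\operatorname{map}(M(\beta),Z)=0\quad\text{for every spectrum }Z.$$
The limit of a tower depends only on its pro-object, so $N\subset T'$. The subcategory $N$ is closed under retracts, and under all copowers (replace $Z$ by $\prod_JZ$). It is also closed under $\lambda$-small colimits, since $\lambda$-filtered colimits of spectra commute with $\lambda$-small limits.

Let $\mathbb S_{<\alpha}$ be the tower that is constant at the sphere spectrum below $\alpha$ and zero from $\alpha$ on. Put
$$X_\alpha=\operatorname{cofib}(\mathbb S_{<\alpha}\to\mathbb S_{<\alpha+1}).$$
This tower is concentrated at the index $\alpha$. Following [Ao, Example 4.13], define
$$X\colon\prod_{\alpha<\lambda}\mathsf{Sp}\to T,\qquad(Z_\alpha)_\alpha\mapsto\bigoplus_\alpha Z_\alpha\otimes X_\alpha .$$
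In any tower $M$ in the image of $X$, all maps $M(\beta+1)\to M(\beta)$ are zero. So $X$ takes values in $N$.

We have
$$\operatorname{map}(X_\alpha,M)=\operatorname{fib}\Big(M(\alpha)\to\lim_{\beta<\alpha}M(\beta)\Big).$$
If these spectra all vanish, then $M=0$ by transfinite induction. Hence $X\in\mathsf{Dom}$, and so $qX\in\mathsf{Dom}$. We obtain a non-invertible morphism $(\mathrm{id},q)\colon X\to qX$ in $\mathsf{Dom}$.

Let $\operatorname{Fun}^L$ denote colimit-preserving functors. For $F\colon C\to D$ and $F'\colon C'\to D'$, put
$$\operatorname{Hom}(F,F')=\operatorname{Fun}^L(C,C')\times_{\operatorname{Fun}^L(C,D')}\operatorname{Fun}^L(D,D').$$

**Lemma 7.** *If $F\colon C\to D$ in $\mathsf{Dom}$ satisfies $D_\lambda=D$, then $\operatorname{Hom}(F,X)\to\operatorname{Hom}(F,qX)$ is an equivalence.*

*Proof.* Consider a morphism from $F$ to $X$ or $qX$. Its component $D\to T$ or $D\to T'$ sends $F(C)$ into $N$. The subcategory $N$ is closed under $\lambda$-small colimits in $T$, hence also in $T'$. So this component sends all of $D$ into $N$.

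It therefore suffices to show, for $E=C$ and $E=D$, that a functor $h\colon E\to N$ preserves colimits as a functor to $T$ if and only if it does so as a functor to $T'$.

The forward implication follows by composing with $q$. For the converse, the inclusion $T'\subset T$ is exact, so we need only check coproducts. Let $e=\bigoplus_{j\in J}e_j$. Each $e_j$ is a retract of $e$. So the coproduct $\bigoplus_jh(e_j)$, formed in $T$, is a retract of the copower $\bigoplus_Jh(e)$, and thus lies in $N\subset T'$. It is therefore also the coproduct in $T'$, which is $h(e)$. ∎

*Proof of Theorem 2.* Suppose $\mathsf{Dom}=\langle S\rangle$ with $S$ small. By Lemma 6, choose $\lambda$ so that Lemma 7 applies to every $F\in S$.

The functor $\operatorname{Hom}(-,F')$ takes colimits to limits, and
$$\operatorname{Hom}(A\otimes F,F')\simeq\operatorname{Fun}^L(A,\operatorname{Hom}(F,F'))\quad\text{for }A\in\mathsf{Pr}.$$
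So the objects $F$ satisfying the conclusion of Lemma 7 form a submodule. That conclusion therefore holds for all $F\in\mathsf{Dom}$. By the Yoneda lemma, $X\to qX$ is invertible, a contradiction. ∎

## 5. Higher dimensions

We prove Theorem 3. By Theorem 1 we may assume $n\ge3$. Put $V=(n-1)\mathsf{Pr}$ and $W=(n-2)\mathsf{Pr}$. The objects of $V$ are $W$-modules, and they are small-generated by Lemma 4(a).

In this section a *pair* is a $W$-module with an endomorphism, and morphisms of pairs are $W$-linear. Let $\mathcal K\subset\operatorname{Fun}(B\mathbb N,V)$ consist of the pairs with colimit $0$. By (F1), this colimit can be computed in $\mathsf{Coc}$. We again show that $\mathcal K$ is not small-generated, using towers in place of ordinals.

Let $\mathcal T=\operatorname{Fun}(\Omega^{\rm op},W)$, with the shift $(\sigma M)(\beta)=M(\beta+1)$. For $\alpha<\Omega$, define the full subcategory
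$$\mathcal T_\alpha=\{M\in\mathcal T: M(\alpha)\to M(0)\text{ is zero}\}.$$
These subcategories increase with $\alpha$. A morphism in $W$ is zero exactly when its underlying functor sends every object to an initial object. By (F4), a morphism out of a colimit in $W$ is zero if its restrictions to the terms are zero. Tensoring also preserves zero morphisms. Hence $\mathcal T_\alpha$ is a $W$-submodule of $\mathcal T$.

Call a pair *$\alpha$-bounded* if every morphism from it to $(\mathcal T,\sigma)$ takes values in $\mathcal T_\alpha$. Exactly as in Section 3, (F4) shows that the $\alpha$-bounded objects of $\operatorname{Fun}(B\mathbb N,V)$ form a $V$-submodule.

**Lemma 8.** *Every $(C,f)\in\mathcal K$ is $\alpha$-bounded for some $\alpha<\Omega$.*

*Proof.* The $W$-module $C$ is small-generated, and the $\mathcal T_\alpha$ are increasing submodules. So it suffices to find, for each $c\in C$, an $\alpha$ such that $h(c)\in\mathcal T_\alpha$ for all $h\colon(C,f)\to(\mathcal T,\sigma)$.

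Suppose that there is no such $\alpha$ for some $c$. For every $\alpha<\Omega$, choose $h_\alpha$ with $h_\alpha(c)\notin\mathcal T_\alpha$. Define a presheaf of large spaces on $C$ by
$$\psi(x)=\operatorname*{colim}_{\beta<\Omega}\ \prod_{\alpha<\Omega}\operatorname{Map}_W\big(h_\alpha(x)(\beta),\,h_\alpha(c)(0)\big).$$
It sends small colimits to limits, because $\Omega$-filtered colimits commute with small limits. Moreover $\psi f\simeq\psi$, because $h_\alpha f\simeq\sigma h_\alpha$ and $\beta\mapsto\beta+1$ is cofinal.

Regard $\psi$ as a colimit-preserving functor from $C$ to the opposite of the category of large spaces. The closure of its image under small colimits is an object of $\mathsf{Coc}$, so $\psi$ defines a cocone on $(C,f)$ in $\mathsf{Coc}$. It therefore factors through $\operatorname{colim}(C,f)=0$. In particular, $\psi(c)$ is contractible.

At stage $\beta=0$, the family of identity maps and the family of zero maps define two points of $\psi(c)$. They must become homotopic at some stage $\beta$. This says that $h_\alpha(c)\in\mathcal T_\beta$ for every $\alpha$, which is false for $\alpha=\beta$. ∎

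**Lemma 9.** *For every $\alpha<\Omega$, some object of $\mathcal K$ is not $\alpha$-bounded.*

*Proof.* Let $E\subset\mathcal T$ consist of the towers that vanish at all indices $>\alpha$. It is a submodule stable under $\sigma$. Restriction identifies it with
$$\operatorname{Fun}((\alpha+1)^{\rm op},W)\simeq W\otimes\mathcal P(\alpha+1),$$
so $E\in V$. For $w\in W$ and $\beta\le\alpha+1$, let $w_{<\beta}$ be the tower that is constant at $w$ below $\beta$ and zero from $\beta$ on. These towers include all tensors of objects of $W$ with representables, so they generate $E$ under colimits.

Let $\phi\colon E\to\operatorname{colim}(E,\sigma)$ be the canonical functor, so that $\phi\sigma\simeq\phi$. We have
$$w_{<0}=0,\qquad\sigma(w_{<\beta+1})=w_{<\beta},\qquad w_{<\delta}=\operatorname*{colim}_{\beta<\delta}w_{<\beta}\quad(\delta\text{ a limit ordinal}).$$
By transfinite induction, every $\phi(w_{<\beta})$ is initial. By (F4), $\operatorname{colim}(E,\sigma)=0$, so $(E,\sigma)\in\mathcal K$.

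Finally, take $w\ne0$, for instance the unit of $W$. In the tower $w_{<\alpha+1}$, the map from index $\alpha$ to index $0$ is $\mathrm{id}_w$, which is not zero. So the inclusion $(E,\sigma)\to(\mathcal T,\sigma)$ does not take values in $\mathcal T_\alpha$. ∎

*Proof of Theorem 3.* Let $S$ be a small set of objects of $\mathcal K$. By Lemma 8, there is a single $\alpha$ such that all members of $S$, and hence of $\langle S\rangle$, are $\alpha$-bounded. By Lemma 9, $\langle S\rangle\ne\mathcal K$. Lemma 4 now shows that the kernel does not exist. ∎
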